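\documentclass[leqno,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{An elementary proof of convergence for gene expression models with bursting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mackey, Tyran-Kami\'nska, and Yvinec proved that their continuous model of bursting gene expression conserves
probability and converges to a unique stationary density, provided that the chain of post-burst states has a
positive invariant density under which the mean time between bursts is finite. We prove this theorem under the
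same hypotheses, directly from the construction of the process. The proof uses no generators, resolvents, ergodic
theorems, or renewal theorems, and it does not use the theory of partially integral semigroups. The same method
gives their convergence theorem for the discrete model.
\end{abstract}

\section{Introduction}\label{sec:intro}

Measurements in single cells show that mRNA and protein are often made in short bursts of random size
\cite{Golding}. The amount of a gene product is then modeled either by a Markov chain that counts molecules
\cite{SS} or by a concentration that decays deterministically and jumps upward at random times \cite{FCX}. Mackey,
Tyran-Kami\'nska, and Yvinec \cite{MTY} studied both models with general degradation rates, burst rates, and burst
sizes. Their main result, restated here as Theorem~\ref{t:main}, gives convergence to a stationary density in the
continuous model. Its discrete counterpart is Theorem~\ref{t:disc}.

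The proof in \cite{MTY} has five parts. Explosion is excluded by combining a mean ergodic theorem \cite{KL} with
the perturbation theory of substochastic semigroups \cite{T}. The proposed density is shown to lie in the domain
and in the kernel of the generator. Uniqueness comes from a resolvent estimate, and partial integrality from
\cite{MT}. Finally, convergence follows from a theorem of Pich\'or and Rudnicki \cite{PR}, which rests on the
theory of Harris operators. Biedrzycka and Tyran-Kami\'nska \cite{BT} extended this scheme to general semiflows
with jumps, again concluding with \cite{PR}. Gerlach and Gl\"uck \cite{GG1,GG2} gave another approach to theorems
of that type, through the Jacobs--de~Leeuw--Glicksberg decomposition.

There are also probabilistic treatments of related models. They use renewal theory for storage processes
\cite{BRT}, or Harris recurrence \cite{GHL,Last}. In particular, Goncalves, Huillet, and L\"ocherbach \cite{GHL}
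derive a local Doeblin bound for decay-surge processes from the density of the jump sizes. For gene networks with
bounded Lipschitz burst rates, coupling gives explicit Wasserstein rates \cite{GH}. Direct proofs of convergence
for general Markov chains are given in \cite{Forre,KS}. To apply them one must first supply a conservative kernel,
an invariant probability, and an overlap or domination property of the transition probabilities.

Our proof has three short steps, each proved in full. First, cutting one time integral in two ways shows that the
proposed density is invariant. This identity holds whether or not the process explodes, and so it also rules out
explosion. Second, a path consisting of one burst and a decay back to the starting level gives a convolution
inequality $F\ge g*F$. Iterating it bounds the transition probabilities from below, uniformly on compact sets.
Third, this lower bound forces the positive and negative parts of the difference of two solutions to cancel.

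The devices behind these steps are known. The first is the cycle formula for regenerative processes
\cite[Chapters VI and VII]{A}; see \cite{Costa} for piecewise deterministic processes, and \cite[Section 3]{BT} for
the remark that a positive invariant density excludes loss of mass. The second takes from storage theory the idea
of returning to a fixed level, and from renewal theory the smoothing of convolution powers \cite{A,BRT}. The third
is Doeblin's argument, restricted to densities dominated by a multiple of the invariant one, as in Forr\'e
\cite{Forre}. Our contribution is to show that these devices alone give the whole theorem, with no added regularity
or positivity of the coefficients and with no proof of recurrence or irreducibility.

Section~\ref{sec:notation} fixes the notation and proves the first and third steps, which are common to both
models. Section~\ref{sec:discrete} applies them to the discrete model. Section~\ref{ssec:general} contains the
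second step and the main theorem, and can be read directly after Section~\ref{sec:notation}.
Section~\ref{ssec:exp} recovers the explicit stationary densities, and Section~\ref{sec:conclusions} compares the
two proofs.

\section{Notation and background}\label{sec:notation}

The state space $(E,\mathcal{E},m)$ is either $\{0,1,\ldots\}$ with counting measure or $(0,\infty)$ with Lebesgue
measure on the Borel sets. A \emph{density} is a nonnegative $v\in L^1=L^1(m)$ with $\|v\|_1=1$. A linear operator
on $L^1$ is \emph{stochastic} if it maps densities to densities. A semigroup is stochastic if it is strongly
continuous and consists of such operators. A density is \emph{invariant}, or \emph{stationary}, if it is fixed by
the operator, or by every operator of the semigroup.

Each of the two models is a Markov process $Y$ that moves deterministically between its jump times
$0<t_1<t_2<\ldots$, all of which are finite. From the explosion time $t_\infty=\lim_k t_k$ onward it stays at a
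point outside $E$. We write $\PP_x,\E_x$ when $Y(0)=x$, and $\PP_v,\E_v$ when $Y(0)$ has density $v$. We use two
restarting properties under $\PP_x$.
\begin{enumerate}
\item[(R1)] For fixed $s\ge0$, given that $t_1>s$, the process $Y(s+\cdot)$ has law $\PP_{Y(s)}$.
\item[(R2)] Given $t_1$ and $Y(t_1)$, the process $Y(t_1+\cdot)$ has law $\PP_{Y(t_1)}$.
\end{enumerate}
The first is the lack of memory of the exponential distribution, and the second is the rule by which the process
is constructed.

Let $p(t,x,B)=\PP_x(Y(t)\in B)$ for $B\in\mathcal{E}$, so that $p(t,x,E)=\PP_x(t<t_\infty)$. The semigroup
$\{P(t)\}_{t\ge0}$ studied in \cite{MTY} is the strongly continuous semigroup of positive contractions on $L^1$
determined by
\begin{equation}\label{e:P}
\int_B P(t)v\,dm=\int_E p(t,x,B)v(x)\,m(dx),\quad B\in\mathcal{E};
\end{equation}
see also Remark~\ref{r:semigroup}. We denote by $K$ the stochastic operator that takes the density of $Y(0)$ to the
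density of $Y(t_1)$.

Our first result gives invariance and conservation of probability together.

\begin{proposition}\label{p:inv}
Let $v^*$ be an invariant density of $K$. Suppose that a density $u^*$ and a constant $c\in(0,\infty)$ satisfy
\begin{equation}\label{e:occ}
\E_{v^*}\int_0^{t_1}1_B(Y(s))\,ds=c\int_B u^*\,dm,\quad B\in\mathcal{E}.
\end{equation}
Then $u^*$ is invariant for $\{P(t)\}_{t\ge0}$. If $u^*>0$ a.e., then the semigroup is stochastic.
\end{proposition}

\begin{proof}
Fix $t$ and $B$, and put $\xi(s)=1_B(Y(s))$. On every path, exploding or not,
\[
\int_0^t\xi(s)\,ds+\int_0^{t_1}\xi(t+s)\,ds=\int_0^{t_1}\xi(s)\,ds+\int_0^t\xi(t_1+s)\,ds,
\]
since both sides are the integral of $\xi$ over $[0,t+t_1]$. Apply $\E_{v^*}$. By (R2) and $Kv^*=v^*$, the first
and last terms have the same expectation. It is at most $t$, so it can be canceled. By (R1) and \eqref{e:occ}, the
second term has expectation
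\[
\E_{v^*}\int_0^{t_1}p(t,Y(s),B)\,ds=c\int_E p(t,x,B)u^*(x)\,m(dx).
\]
The expectation of the third is given by \eqref{e:occ}. Hence
\begin{equation}\label{e:inv}
\int_E p(t,x,B)u^*(x)\,m(dx)=\int_B u^*\,dm,
\end{equation}
that is, $P(t)u^*=u^*$. If $u^*>0$ a.e., the choice $B=E$ gives $p(t,x,E)=1$ for a.e.\ $x$, so $P(t)$ is
stochastic.
\end{proof}

A set $C\in\mathcal{E}$ is called \emph{small} if there are $T>0$ and a nonzero finite measure $\nu$ such that
\[
p(T,x,B)\ge\nu(B),\quad x\in C,\ B\in\mathcal{E}.
\]

\begin{proposition}\label{p:conv}
Suppose that $\{P(t)\}_{t\ge0}$ is stochastic, that it has an invariant density $u^*>0$ a.e., and that $E$ is the
union of an increasing sequence of small sets. Then $\|P(t)v-u^*\|_1\to0$ as $t\to\infty$ for every density $v$. In
particular, there is no other invariant density.
\end{proposition}

\begin{proof}
The functions $\min\{v,nu^*\}$, once normalized, converge to $v$ in $L^1$. As each $P(t)$ is a contraction, we may
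therefore assume that $v\le Mu^*$ for some $M\ge1$. Then $f_t=P(t)(v-u^*)$ has integral zero and $|f_t|\le Mu^*$.
The common norm $\frac12\|f_t\|_1$ of its positive and negative parts $f_t^\pm$ decreases to a limit, which we call
$2\ell$.

Suppose that $\ell>0$, and choose a small set $C$ with $M\int_{E\setminus C}u^*\,dm\le\ell$. Then
$\int_C f_t^\pm\,dm\ge\ell$ for all $t$. By \eqref{e:P}, the measures with densities $P(T)f_t^+$ and $P(T)f_t^-$
both dominate $\ell\nu$. This common part cancels in their difference, so
\[
\|f_{t+T}\|_1\le\|f_t\|_1-2\ell\nu(E),\quad t\ge0.
\]
Letting $t\to\infty$ gives a contradiction.
\end{proof}

\section{The discrete bursting model}\label{sec:discrete}

Here $E=\{0,1,\ldots\}$. A cell with $n$ molecules loses one at rate $\gamma_n$ and gains $k\ge1$ at rate
$\lambda_nh_k$. As in \cite[Section 3.1]{MTY}, we assume that
\begin{equation}\label{a:disc}
\lambda_0>0,\quad\gamma_0=0,\qquad\gamma_n>0,\quad\lambda_n,h_n\ge0\quad(n\ge1),\qquad\sum_{k\ge1}h_k=1.
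\end{equation}
The process leaves $n$ after an exponential time with rate $\varphi_n=\lambda_n+\gamma_n>0$. The master equation is
\begin{equation}\label{e:master}
\frac{du_n}{dt}=-\varphi_nu_n+(K(\varphi u))_n,\qquad
(K(\varphi u))_n=\gamma_{n+1}u_{n+1}+\sum_{k=0}^{n-1}h_{n-k}\lambda_ku_k.
\end{equation}
The sum is finite, so the right-hand side makes sense for every sequence $u$. Let $\overline{h}_l=\sum_{j>l}h_j$.

\begin{theorem}[{\cite[Section 3.1]{MTY}}]\label{t:disc}
Assume \eqref{a:disc}. Let $p^*$ be a strictly positive density such that $\sum_n\varphi_np_n^*<\infty$ and
\begin{equation}\label{e:rec}
\gamma_{n+1}p^*_{n+1}=\sum_{k=0}^n\overline{h}_{n-k}\lambda_kp^*_k,\quad n\ge0.
\end{equation}
Then, for every density $v$, the function $u(t)=P(t)v$ is the unique solution of \eqref{e:master} with $u(0)=v$
that is a density at all times, and $\|P(t)v-p^*\|_1\to0$ as $t\to\infty$.
\end{theorem}

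\begin{proof}
Subtracting consecutive equations in \eqref{e:rec} gives $K(\varphi p^*)=\varphi p^*$. Thus $v^*=c\varphi p^*$,
with $c=1/\|\varphi p^*\|_1$, is an invariant density of $K$. Under $\PP_{v^*}$ the mean time spent at $n$ before
$t_1$ is $v_n^*/\varphi_n=cp_n^*$. By Proposition~\ref{p:inv}, the semigroup is stochastic and $p^*$ is invariant.
From $n$ the process can make $n$ downward jumps and no others before time $1$, so $p(1,n,\{0\})>0$. Finite sets
are therefore small, and Proposition~\ref{p:conv} gives the convergence.

It remains to identify the solution of \eqref{e:master}, which we do by the classical iteration
\cite[Section 2.8]{N}. Put $u^{(0)}=0$ and $u_n^{(j)}(t)=\PP_v(Y(t)=n,\,t<t_j)$. Decomposing at the last jump
before $t$ gives
\[
u_n^{(j+1)}(t)=e^{-\varphi_nt}v_n+\int_0^te^{-\varphi_n(t-s)}\bigl(K(\varphi u^{(j)}(s))\bigr)_n\,ds.
\]
Hence the increasing limit $P(t)v$ solves the integrated form of \eqref{e:master}, and so \eqref{e:master} itself.
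By induction on $j$, any nonnegative solution starting from $v$ dominates every $u^{(j)}(t)$, and thus $P(t)v$. If
that solution is a density, the two coincide.
\end{proof}

\begin{remark}
Uniqueness also holds if \eqref{e:master} is read as a Cauchy problem $u'=Gu$ in $L^1$, where
$Gu=-\varphi u+K(\varphi u)$ for $u,\varphi u\in L^1$, with no sign condition on $u$. Indeed, for $s>0$,
\[
\|u-sGu\|_1\ge\|(1+s\varphi)u\|_1-s\|\varphi u\|_1=\|u\|_1.
\]
Since $u(t-s)=u(t)-sGu(t)+o(s)$, the norm of a solution cannot increase. Also $\sum_n(Gu)_n=0$. Thus
$\|u(t)\|_1\le1=\sum_nu_n(t)$, and $u(t)$ is automatically a density.
\end{remark}

\section{The continuous bursting model}\label{sec:cont}

\subsection{The general case}\label{ssec:general}

Now $E=(0,\infty)$, and the assumptions are those of \cite[Section 4.1]{MTY}. The degradation rate $\gamma$ is
continuous and positive. The burst rate $\varphi$ is measurable and nonnegative, $\varphi/\gamma$ is locally
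integrable, and
\begin{equation}\label{a:cont}
\int_0^1\frac{dx}{\gamma(x)}=\infty,\qquad\int_0^1\frac{\varphi(x)}{\gamma(x)}\,dx=\infty.
\end{equation}
The size of a burst from level $z$ has a density $h(\cdot,z)$ on $(0,\infty)$, where $h$ is jointly measurable.

Let $\pi_sy$ be the solution of $x'=-\gamma(x)$ starting at $y$. It stays positive and decreases to $0$. Put
\[
Q(x)=\int_x^1\frac{\varphi(z)}{\gamma(z)}\,dz.
\]
The choice of the upper limit is immaterial, since only differences of $Q$ matter. Under $\PP_y$ the process
follows $\pi_sy$ until time $t_1$, where
\begin{equation}\label{e:surv}
\PP_y(t_1>s)=\exp\Bigl(-\int_0^s\varphi(\pi_ry)\,dr\Bigr)=e^{Q(y)-Q(\pi_sy)}.
\end{equation}
By our assumptions, $0<t_1<\infty$ a.s. Given $t_1$, a burst with density $h(\cdot,z)$ is added to
$z=Y(t_1-)=\pi_{t_1}y$, and the construction starts afresh. By \eqref{e:surv}, the variable $Y(t_1-)$ has density
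$e^{Q(y)-Q(z)}\varphi(z)/\gamma(z)$ on $(0,y)$. Therefore
\begin{equation}\label{e:K}
Kv(x)=\int_0^xh(x-z,z)\frac{\varphi(z)}{\gamma(z)}e^{-Q(z)}\int_z^\infty v(y)e^{Q(y)}\,dy\,dz,
\end{equation}
which is the operator $K$ of \cite{MTY}.

The next result needs only these standing assumptions. The process may be transient or explosive.

\begin{proposition}\label{p:small}
Every compact interval $[\delta,d]\subset(0,\infty)$ is small.
\end{proposition}

\begin{proof}
Write $Z=Y(t_1)$. We first choose a level that a burst can cross. Under $\PP_\delta$ we have
$Y(t_1-)<\min\{\delta,Z\}$ a.s. Hence, for some rational $a\in(0,\delta)$, the event $\{Y(t_1-)<a<Z\}$ has positive
probability. On this event the path reaches $a$ before $t_1$, so (R1) gives
\begin{equation}\label{e:cross}
\PP_a(Z>a)>0.
\end{equation}

Fix $B\in\mathcal{E}$. Put $F(t)=p(t,a,B)$ for $t\ge0$ and $F(t)=0$ for $t<0$. The decay from $x\ge a$ down to $a$
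takes time $\theta(x)=\int_a^xdz/\gamma(z)$, and it is uninterrupted with probability $w(x)=e^{Q(x)-Q(a)}>0$. By
(R1),
\begin{equation}\label{e:decay}
p(t,x,B)\ge w(x)F(t-\theta(x)),\quad x\ge a,\ t\ge0.
\end{equation}
Now start at $a$, apply (R2), and use \eqref{e:decay} with $x=Z$. We obtain
\[
F(t)\ge\E_a\bigl[w(Z)F(t-t_1-\theta(Z));\,Z>a\bigr]=\int_0^\infty F(t-r)\,\mu(dr),
\]
where $\mu(A)=\E_a[w(Z);\,Z>a,\ t_1+\theta(Z)\in A]$. The finite measure $\mu$ does not depend on $B$, and it is
nonzero by \eqref{e:cross}. It is absolutely continuous, because $Z$ has a density given $t_1$ and $\theta$ is
$C^1$ with $\theta'>0$. With $g=\min\{1,d\mu/dr\}$ we thus have $F\ge g*F$ on $\mathbb{R}$, and by iteration
\begin{equation}\label{e:iter}
F\ge g^{*n}*F,\quad n\ge1.
\end{equation}

Since $g$ is bounded and integrable, $g^{*n}$ is continuous for $n\ge2$. The function $g*g$ has positive integral,
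so it is positive on an interval $(\alpha,\beta)\subset(0,\infty)$. Consequently $g^{*2n}$ is positive on
$(n\alpha,n\beta)$. Choose $n$ with $n(\beta-\alpha)>\theta(d)+1$. Then there are $T,\varepsilon>0$, independent of
$B$, such that $g^{*2n}\ge\varepsilon$ on $[T-\theta(d)-1,T]$. For $x\in[a,d]$, inequalities \eqref{e:decay} and
\eqref{e:iter} yield
\[
p(T,x,B)\ge w(d)\int_0^1g^{*2n}(T-\theta(x)-r)F(r)\,dr\ge\varepsilon w(d)\int_0^1p(r,a,B)\,dr.
\]
The last expression is a finite measure in $B$ that does not depend on $x$. It is nonzero because
$p(r,a,E)\ge\PP_a(t_1>r)>0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Section 4.1]{MTY}}]\label{t:main}
Let $v^*>0$ a.e.\ be an invariant density of the operator \eqref{e:K}, and assume that
\[
c:=\int_0^\infty\frac{1}{\gamma(x)}\int_x^\infty e^{Q(y)-Q(x)}v^*(y)\,dy\,dx<\infty.
\]
Then $\{P(t)\}_{t\ge0}$ is stochastic, its unique stationary density is
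\[
u^*(x)=\frac{1}{c\gamma(x)}\int_x^\infty e^{Q(y)-Q(x)}v^*(y)\,dy,
\]
and $\|P(t)v-u^*\|_1\to0$ as $t\to\infty$ for every density $v$.
\end{theorem}

\begin{proof}
By \eqref{e:surv} and the substitution $x=\pi_sy$,
\[
\E_y\int_0^{t_1}1_B(Y(s))\,ds=\int_0^\infty1_B(\pi_sy)e^{Q(y)-Q(\pi_sy)}\,ds
=\int_0^y1_B(x)\frac{e^{Q(y)-Q(x)}}{\gamma(x)}\,dx.
\]
Integration against $v^*(y)\,dy$ gives \eqref{e:occ}. Since $u^*>0$, Proposition~\ref{p:inv} shows that $u^*$ is
invariant and that the semigroup is stochastic. The intervals $[1/n,n]$ are small by Proposition~\ref{p:small}, so
Proposition~\ref{p:conv} gives convergence and uniqueness.
\end{proof}

\begin{remark}\label{r:support}
Positivity of $v^*$ was used only to get $u^*>0$. It is therefore enough that $\int_x^\infty v^*(y)\,dy>0$ for
every $x>0$.
\end{remark}

\begin{remark}\label{r:semigroup}
The existence of $\{P(t)\}_{t\ge0}$ is part of the setting in \cite{MTY}, but under the hypotheses of
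Theorem~\ref{t:main} it too can be checked directly. Identity \eqref{e:inv} was derived from the process alone. It
shows that $m(B)=0$ implies $p(t,\cdot,B)=0$ a.e., so \eqref{e:P} defines $P(t)$ by the Radon--Nikodym theorem. The
semigroup law is the Markov property. For strong continuity, take a density $v$ and split $P(t)v$ according to
whether $t_1>t$. In the coordinate $\int_1^xdz/\gamma(z)$, the part with $t_1>t$ is obtained by multiplying the
initial density by $\PP_x(t_1>t)$ and translating it by $t$, so it tends to $v$ in $L^1$ as $t\to0$. The other part
has norm at most $\PP_v(t_1\le t)$, which tends to $0$.
\end{remark}

\subsection{Exponential and related burst sizes}\label{ssec:exp}

The explicitly solvable models on $(0,\infty)$ in \cite[Sections 4.2 and 4.3]{MTY} have
\begin{equation}\label{e:sep}
h(x,z)=-\frac{\psi'(x+z)}{\psi(z)},
\end{equation}
where $\psi$ is positive, nonincreasing, absolutely continuous, and tends to $0$ at infinity. Following
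\cite{MTY}, take $v=-\psi'e^{-Q}$ in \eqref{e:K}. The inner integral equals $\psi(z)$, and $Q(0+)=\infty$, so
\[
Kv(x)=-\psi'(x)\int_0^x\frac{\varphi(z)}{\gamma(z)}e^{-Q(z)}\,dz=v(x).
\]
The support of $v$ is unbounded. Theorem~\ref{t:main} and Remark~\ref{r:support} now give the following.

\begin{corollary}[\cite{MTY}]
Let $h$ have the form \eqref{e:sep}. If $\psi'e^{-Q}$ and $\psi e^{-Q}/\gamma$ are integrable, then
$\{P(t)\}_{t\ge0}$ is stochastic and, for every density $v$, $P(t)v$ converges in $L^1$ to the density proportional
to $\psi e^{-Q}/\gamma$.
\end{corollary}

\begin{example}
Exponential bursts with mean $b$ correspond to $\psi(x)=e^{-x/b}$. If $\gamma(x)=\gamma x$ and
$\varphi(x)=\lambda$ with positive constants $\gamma$ and $\lambda$, then $e^{-Q(x)}=x^{\lambda/\gamma}$. Both
integrability conditions hold, and the limit is the gamma density of \cite{FCX}, proportional to
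$x^{\lambda/\gamma-1}e^{-x/b}$.
\end{example}

\section{Conclusions and summary}\label{sec:conclusions}

We have proved both convergence theorems of \cite{MTY} under their original hypotheses. Proposition~\ref{p:inv}
replaces the mean ergodic theorem, the perturbation criterion for stochasticity, and the computation with the
generator. It does so by proving invariance first and deducing conservation of probability from it.
Propositions~\ref{p:conv} and~\ref{p:small} replace partial integrality and the theorem of Pich\'or and Rudnicki.
Uniqueness is a hypothesis of that theorem and so needed its own proof in \cite{MTY}; here it follows from
convergence.

In the continuous model the lower bound uses two features of the dynamics: decay passes through every intermediate
level, and burst sizes have densities. It allows $\varphi$ and $h$ to be unbounded, discontinuous, and zero on
intervals. Like the original proof, ours gives no rate of convergence.

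\end{document}
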